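\documentclass[10pt,a4paper]{amsart}
\usepackage[left=3.2cm,right=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\,\mathrm{d}}
\numberwithin{equation}{section}

\begin{document}
\title[Existence without monotonicity]{Existence without monotonicity for doubly nonlinear anisotropic evolution equations}
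\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Cauchy--Dirichlet problem and the Cauchy problem for $\partial_t(|u|^{\alpha-1}u)-\nabla\cdot A(x,t,u,\nabla u)=f(x,t,u)$ have weak solutions for every $\alpha>0$ and every Carath\'eodory vector field with anisotropic coercivity and growth. No monotonicity is required. For time-independent equations, monotonicity turns out to be necessary for uniqueness. Examples show that existence can fail when $f$ depends on the gradient, and that weak solutions need not be dense among relaxed ones.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
We study the solvability of the scalar equation
\begin{equation}\label{eq}
\partial_t(|u|^{\alpha-1}u)-\nabla\cdot A(x,t,u,\nabla u)=f(x,t,u)\quad\text{in }\Omega_T:=\Omega\times(0,T),
\end{equation}
where $\Omega$ is a bounded open subset of $\R^N$ or all of $\R^N$. Throughout, $A$ and $f$ are Carath\'eodory functions, that is, measurable in $(x,t)$ and continuous in the other variables, and
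\begin{align}
A(x,t,u,\xi)\cdot\xi&\ge\Lambda^{-1}\sum_{i=1}^N|\xi_i|^{p_i}-\tilde a(x,t),\label{coer}\\
|A_i(x,t,u,\xi)|&\le\Lambda\Big(\sum_{k=1}^N|\xi_k|^{p_k}+\tilde b(x,t)\Big)^{\frac{p_i-1}{p_i}},\label{growth}\\
|f(x,t,u)|&\le f_0(x,t)+\Lambda|u|^\alpha.\label{rhs}
\end{align}
The numbers $\alpha,\Lambda>0$ and $p_i>1$ are arbitrary, and $\tilde a,\tilde b\in L^1(\Omega_T)$, $f_0\in L^{\frac{\alpha+1}\alpha}(\Omega_T)$ are nonnegative.

Vestberg \cite[Theorems 2.5 and 2.6]{Ve} solved the Cauchy--Dirichlet problem with bounded lateral data, and the Cauchy problem, for $f=f(x,t)$ under the further hypothesis
\begin{equation}\label{mon}
(A(x,t,u,\xi)-A(x,t,u,\eta))\cdot(\xi-\eta)>0\quad\text{for }\xi\ne\eta.
\end{equation}
Our main result is that \eqref{mon} can be deleted, with nothing put in its place. In particular, the equation may be backward parabolic on a set of gradients that depends on $x$, $t$ and $u$. The solutions are ordinary weak solutions in the class used in \cite{Ve}. We also allow unbounded lateral data. In contrast, we show that monotonicity cannot be removed from the comparison principle of \cite{Ve}: every non-monotone time-independent field gives a continuum of solutions for some smooth initial datum.

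Existence theory for doubly nonlinear equations has relied on monotonicity in the gradient; see Alt and Luckhaus \cite{AL} for the isotropic case, and \cite{Sa,Ve,NPV} for anisotropic equations. For non-monotone fields and $\alpha=1$, Young measure solutions were constructed in \cite{De,CS}, among other works. Weak solutions were obtained in one dimension by H\"ollig \cite{Ho} and Zhang \cite{Zh}, and in all dimensions by Kim and Yan \cite{KY} for certain radial fields and smooth data. Guo, Kim and Yan \cite{GKY} treat fields satisfying a geometric condition, for data that admit a suitable subsolution. These constructions concern $\partial_tu=\nabla\cdot A(\nabla u)$, and the last three use convex integration to produce solutions near a given relaxed solution.

For \eqref{eq} there is an additional obstacle. If $\alpha\ne1$, or if $A$ or $f$ depends on $u$, the usual energy estimate for the difference of two solutions is unavailable even for monotone fields. Uniqueness is then known only under extra hypotheses; see \cite{Ot,Ve}, and \cite{ALP,AP} for recent results on Trudinger's equation. Thus a small error need not be correctable by a small change of the solution. In fact, a relaxed solution may have no weak solution near it (Proposition \ref{examples}).

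We therefore construct feedback rules instead of approximating one relaxed solution. A rule selects, on successive time intervals, a monotone field in the lamination hull of the graph of $A$. We refine it so that \emph{every} resulting evolution is an approximate solution of \eqref{eq}, and obtain an exact solution by intersecting nested compact sets. This is analogous to Filippov's theorem \cite{Fi} on continuous differential inclusions, for which relaxation fails by an example of Pli\'s \cite{Pl}. The refinement adapts the ``control with a guide'' of Krasovskii and Subbotin \cite{KS}. We also use Minty's parametrization \cite{Min}, laminates as in \cite{MS}, oscillating test functions \cite{MT}, and the mollification device from the Baire category approach to convex integration \cite{Ki}.

\section{Setting and main results}
We use the function spaces of \cite{Ve}. If $\Omega$ is bounded, let $X$ be the intersection of $L^{\alpha+1}(\Omega_T)$ with the closure of $C_o^\infty(\Omega_T)$ in the norm $\|v\|_{L^1}+\sum_i\|\partial_iv\|_{L^{p_i}}$. If $\Omega=\R^N$, let $X$ be the closure of $C_o^\infty(\Omega_T)$ in the norm $\|v\|_{L^{\alpha+1}}+\sum_i\|\partial_iv\|_{L^{p_i}}$. The data satisfy
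\begin{equation}\label{data}
u_0\in L^{\alpha+1}(\Omega),\quad g,\partial_tg\in L^{\alpha+1}(\Omega_T),\quad\partial_ig\in L^{p_i}(\Omega_T),\quad g=0\text{ if }\Omega=\R^N.
\end{equation}

\begin{defin}
A \emph{solution} with data $(u_0,g)$ is a function $u\in(g+X)\cap C([0,T];L^{\alpha+1}(\Omega))$ such that $u(0)=u_0$ and \eqref{eq} holds in the sense of distributions.
\end{defin}

\subsection{Existence}
\begin{theo}\label{main}
Assume \eqref{coer}--\eqref{rhs} and \eqref{data}. Then there is a solution with data $(u_0,g)$.
\end{theo}

Two natural strengthenings of this theorem are false: $f$ cannot be allowed to depend on $\nabla u$, and solutions cannot be found near every Young measure solution.

\begin{prop}\label{examples}
Let $\alpha=1$, $p_i=2$ and $u_0=g=0$.
\begin{enumerate}[(i)]
\item On $\Omega=(0,1)$ there are a monotone field $A(\xi)$ satisfying \eqref{coer}, \eqref{growth} and a bounded Carath\'eodory function $f(x,\xi)$ such that $\partial_tu-\partial_xA(\partial_xu)=f(x,\partial_xu)$ has no solution.
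\item On the unit disc there are $A(x,\xi)$ and $f(u)$ satisfying \eqref{coer}--\eqref{rhs} with the following properties. We have $f(0)=0$ and $A(x,\pm\tau(x))=0$ for a unit vector field $\tau$, so that $u=0$ with the laminate $\frac12(\delta_\tau+\delta_{-\tau})$ is a Young measure solution. Nevertheless, the $L^1(\Omega_T)$-norms of all solutions have a positive lower bound.
\end{enumerate}
\end{prop}
The proof is given in Appendix \ref{app}.

\subsection{Nonuniqueness}
We call $\xi$ a \emph{point of monotonicity} of $a\colon\R^N\to\R^N$ if $(a(\eta)-a(\xi))\cdot(\eta-\xi)\ge0$ for all $\eta$.

\begin{theo}\label{dich}
Under the assumptions of Theorem \ref{main}, there is a continuum of solutions, or there is a solution $u$ such that $\nabla u$ is a point of monotonicity of $A(x,t,u,\cdot)$ almost everywhere.
\end{theo}

\begin{theo}\label{nec}
Assume \eqref{coer}--\eqref{rhs} with $A,f,\tilde a,\tilde b,f_0$ independent of $t$. Suppose that, for each $x$ in a set of positive measure, $A(x,s,\cdot)$ is not monotone for some $s$. Then for some $u_0\in C_o^\infty(\Omega)$ there is a continuum of solutions with data $(u_0,0)$.
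\end{theo}

\section{Preliminaries}
We write $y=(x,t)$ and $b(u)=|u|^{\alpha-1}u$.

\subsection{Algebraic quantities and monotone sets}
For $m=(\xi,\sigma)$ and $m'=(\xi',\sigma')$ in $V:=\R^N\times\R^N$ put
\[
Q(m)=\xi\cdot\sigma,\quad\langle m,m'\rangle=\xi\cdot\sigma'+\xi'\cdot\sigma,\quad\pi(m)=\xi+\sigma,\quad E(m)=\sum_i\big(|\xi_i|^{p_i}+|\sigma_i|^{p_i'}\big).
\]
By \eqref{coer} and \eqref{growth} there are $C_0>0$ and $0\le c\in L^1(\Omega_T)$ such that every point $k$ of the graph of $A(y,u,\cdot)$ satisfies
\begin{equation}\label{struct}
E(k)\le C_0Q(k)+c
\end{equation}
with $c=c(y)$. By Young's inequality, \eqref{struct} in turn implies bounds of the form \eqref{coer}, \eqref{growth}, as well as
\begin{equation}\label{lower}
Q(k-m)\ge\tfrac1{2C_0}E(k)-C(E(m)+c)\quad\text{for all }m\in V.
\end{equation}
Let $\cA$ consist of the pairs $(a,c)$, where $a\in C(\R^N;\R^N)$, $c\ge0$, and the graph $K(a)$ of $a$ satisfies \eqref{struct}. We denote such a pair simply by $a$. With locally uniform convergence of the maps, $\cA$ is a separable metric space. Set $a(y,s)=(A(y,s,\cdot),c(y))\in\cA$.

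A vector $d$ is \emph{null} if $Q(d)=0$. By a \emph{plane} we always mean one of the $N$-dimensional spaces $\Pi_e=\R e\times e^\perp$, $e\in\R^N$, including $\Pi_0=\{0\}\times\R^N$. Their union is the set of null vectors. We have
\begin{equation}\label{affine}
Q(\theta k_1+(1-\theta)k_2)=\theta Q(k_1)+(1-\theta)Q(k_2)\quad\text{if }k_1-k_2\text{ is null}.
\end{equation}
A set is \emph{lamination convex} if it contains the segment between any two of its points whose difference is null. Let $L(a)$ be the smallest closed lamination convex set containing $K(a)$. By \eqref{affine} and the convexity of $E$, \eqref{struct} holds on $L(a)$.

A set $G\subset V$ is monotone if $Q(k-k')\ge0$ for $k,k'\in G$. By Minty's theorem \cite{Min}, it is then maximal monotone if and only if $\pi(G)=\R^N$. In that case the inverse $\pi_G^{-1}\colon\R^N\to G$ is $1$-Lipschitz, and
\begin{equation}\label{minty}
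Q(m-k)=-\tfrac12|m-k|^2\quad\text{for }m\in V,\ k=\pi_G^{-1}(\pi(m)).
\end{equation}
Convergence of maximal monotone sets means locally uniform convergence of the maps $\pi_G^{-1}$. Let $\cG(a)$ be the family of maximal monotone sets contained in $L(a)$. We also recall that
\begin{equation}\label{trick}
m\notin K(a)\quad\Longrightarrow\quad Q(k-m)<0\text{ for some }k\in K(a).
\end{equation}
Indeed, for $m=(\xi,\sigma)$ take the point of $K(a)$ above $\xi+t(\sigma-a(\xi))$, with $t>0$ small.

\begin{lem}\label{extend}
Let $\eps\ge0$ and let $k_1,\dots,k_n\in L(a)$ satisfy $Q(k_i-k_j)\ge-\eps$. Then there is $G\in\cG(a)$ with $\dist(k_i,G)\le\sqrt{2\eps}$ for all $i$.
\end{lem}
\begin{proof}
Call a closed lamination convex set $M\subset L(a)$ \emph{spanning} if there are continuous maps $F_j\colon\R^N\to V$, equal to $(\xi,a(\xi))$ outside a fixed ball and uniformly bounded on it, with $\dist(F_j,M)\to0$ uniformly. Clearly $L(a)$ is spanning. Since $(\xi+a(\xi))\cdot\xi\ge|\xi|^2-c/C_0$, Brouwer's theorem gives, for each $z$, a bounded sequence $\xi_j$ with $\pi(F_j(\xi_j))=z$. Hence $\pi(M)=\R^N$ for every spanning set $M$.

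We claim that if $M$ is spanning and $k\in M$, then $M'=M\cap\{Q(\cdot-k)\ge-\eps\}$ is spanning for every $\eps\ge0$. It is lamination convex by \eqref{affine}. Put
\[
F_j'=k+\min\{1,(1+jQ(F_j-k))_+\}(F_j-k).
\]
By \eqref{lower}, $F_j'=F_j\in M'$ outside a fixed ball. Along a sequence of points in that ball we may assume $F_j\to m\in M$. Then $F_j'\to m$ if $Q(m-k)>0$, and $F_j'\to k$ if $Q(m-k)<0$. If $Q(m-k)=0$, the limit points of $F_j'$ lie on the segment $[k,m]\subset M$, where $Q(\cdot-k)=0$. In each case they lie in $M'$, proving the claim.

It follows that $M=L(a)\cap\bigcap_i\{Q(\cdot-k_i)\ge-\eps\}$ is spanning. Let $G$ be maximal among the monotone subsets of $M$, and fix $z$. The sets $M\cap\pi^{-1}(z)\cap\{Q(\cdot-k)\ge0\}$, $k\in G$, are compact by \eqref{lower}. By the claim they have the finite intersection property. A common point belongs to $G$ by maximality. Thus $G\in\cG(a)$, and \eqref{minty} gives the distance bound.
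\end{proof}

For a plane $\Pi$ and $0<\theta<1$ define
\[
[G_1,G_2]_{\Pi,\theta}=\{\theta k_1+(1-\theta)k_2: k_i\in G_i,\ k_1-k_2\in\Pi\}.
\]

\begin{lem}\label{lam}
Every $G\in\cG(a)$ meets every translate of a plane. If $G_1,G_2\in\cG(a)$, then $[G_1,G_2]_{\Pi,\theta}\in\cG(a)$.
\end{lem}
\begin{proof}
Let $G\subset\R^n\times\R^n$ be maximal monotone, let $\{k\in G:Q(k-m)\le0\}$ be bounded, and let $P$ be an $n$-dimensional subspace on which $Q\le0$. We show that $G$ meets $m+P$. We may take $m=0$. In the coordinates $z=\xi+\sigma$, $w=\xi-\sigma$ we have $4Q=|z|^2-|w|^2$. Hence $G=\{w=H(z)\}$ and $P=\{z=Bw\}$, with $H$ and $B$ both $1$-Lipschitz. For $\rho<1$, the fixed point of $\rho BH$ gives a point of $G$ with $Q\le0$. A limit of these points as $\rho\uparrow1$ lies in $G\cap P$.

Together with \eqref{lower}, this proves the first assertion. The set in the second assertion lies in $L(a)$ and is monotone by \eqref{affine}. To see that its image under $\pi$ contains a given $z$, apply the preceding paragraph with $n=2N$ to $G_1\times G_2$, the form $\theta Q(k_1)+(1-\theta)Q(k_2)$, and the affine space
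\[
\{(k_1,k_2):k_1-k_2\in\Pi,\ \pi(\theta k_1+(1-\theta)k_2)=z\}.
\]
This space has dimension $2N$, and the form is nonpositive on its directions by \eqref{affine}.
\end{proof}

A \emph{selection} is a continuous map $\Gamma$ on $\cA$ with $\Gamma(a)\in\cG(a)$ for all $a$.

\begin{lem}\label{select}
For every $a\in\cA$ and $G\in\cG(a)$ there is a selection with $\Gamma(a)=G$. If $a_n\to a$, every point of $L(a)$ is a limit of points of $L(a_n)$.
\end{lem}
\begin{proof}
The set $L_*$ of limits of sequences $m^n\in L(a_n)$ is closed and contains $K(a)$. Let $m=\theta m_1+(1-\theta)m_2$, where $m_i=\lim m_i^n\in L_*$ and $m_1-m_2\in\Pi$. Choose $G_i^n\in\cG(a_n)$ containing $m_i^n$, and $k^n=\theta k_1^n+(1-\theta)k_2^n\in[G_1^n,G_2^n]_{\Pi,\theta}$ with $\pi(k^n)=\pi(m)$. Then
\[
-\tfrac12|k^n-m|^2=\theta Q(k_1^n-m_1)+(1-\theta)Q(k_2^n-m_2).
\]
By \eqref{lower} the $k_i^n$ are bounded. Since $Q(k_i^n-m_i^n)\ge0$, it follows that $k^n\to m$. So $L_*$ is lamination convex and contains $L(a)$. Approximating finitely many points of $G$ and using Lemma \ref{extend} and a diagonal argument, we find $G_n\in\cG(a_n)$ with $G_n\to G$. Thus $\cG$ is lower semicontinuous.

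The maximal monotone sets satisfying \eqref{struct} with a fixed $c$ form a compact family. Each is the graph of an everywhere defined multivalued map of polynomial growth, which is single-valued a.e.\ and is determined by its a.e.\ values; see \cite{AA}. By dominated convergence, the resulting injection of this family into $L^1(\R^N,e^{-|\xi|}\mathrm d\xi;\R^N)$ is continuous, hence an embedding. The image of $\cG(a)$ is compact, and it is convex by Lemma \ref{lam} with $\Pi=\Pi_0$. We conclude by Michael's theorem \cite{Mic}: a lower semicontinuous map from a metric space to the nonempty closed convex subsets of a Banach space has a continuous selection through any point of its graph.
\end{proof}

If $d$ is null, $k\in m+td+\Pi$ and $k'\in m+t'd+\Pi$, then
\begin{equation}\label{slice}
Q(k-k')=(t-t')\langle d,k-k'\rangle.
\end{equation}

\begin{lem}\label{cut}
Let $m\notin K(a)$ and let $d\ne0$ be null. There are arbitrarily small $s\ne0$ for which some $k_s\in L(a)$ satisfies $Q(k_s-m)<0=Q(k_s-m-sd)$.
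\end{lem}
\begin{proof}
By \eqref{trick} and Lemma \ref{extend} there is $G\in\cG(a)$ for which the bounded, relatively open set $D=\{k\in G:Q(k-m)<0\}$ is nonempty. Put $\ell(k)=\langle d,k-m\rangle$. Suppose that $\ell=0$ on $D$, and fix $k\in D$. Whenever $k+td\in G$, this point lies in $D$. For $t'$ near $t$, the point $k'=\pi_G^{-1}(\pi(k+t'd))$ then lies in $D$ too, so $Q(k'-k-t'd)=Q(k'-k)\ge0$. By \eqref{minty}, $k'=k+t'd$. Hence $\{t:k+td\in G\}$ is open and closed, and $D$ contains a line, which is impossible.

So we can choose $k\in D$ with $\ell(k)\ne0$. For $s_0=Q(k-m)/\ell(k)$, the vector $k-m-s_0d$ lies in a plane $\Pi$. For $s$ strictly between $0$ and $s_0$ take $k_s\in G\cap(m+sd+\Pi)$. Monotonicity and \eqref{slice} give $s_0\ell(k_s)\le s_0\ell(k)<0$. Hence $Q(k_s-m)=s\ell(k_s)<0$.
\end{proof}

A selection is \emph{strict} if, for all $a$,
\[
Q(m-m')>0\quad\text{whenever }m\in\Gamma(a)\setminus K(a),\ m'\in\Gamma(a)\setminus\{m\}.
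\]
Then distinct points of $\Gamma(a)$ have distinct first components. So $\Gamma(a)$ is the graph of a monotone map, which is jointly continuous in $(a,\xi)$.

The selections form a complete metric space under uniform convergence of $\pi_{\Gamma(a)}^{-1}(z)$ on the sets where $c+|z|$ is bounded. If $\Gamma_1,\Gamma$ are selections, so is $[\Gamma_1,\Gamma]_{\Pi,\theta}$, because bounded points have bounded components $k_1,k_2$ by \eqref{struct} and \eqref{affine}. Moreover,
\begin{equation}\label{dilute}
[\Gamma_1,\Gamma]_{\Pi,\theta}\to\Gamma\quad\text{as }\theta\to0.
\end{equation}
Indeed, for $m\in\Gamma(a)$ the set on the left contains $m+\theta(k-m)$ with $k\in\Gamma_1(a)\cap(m+\Pi)$, and \eqref{lower} bounds $k$ in terms of $m$ and $c$.

\begin{lem}\label{strict}
Strict selections are dense.
\end{lem}
\begin{proof}
Consider a triple $(a_0,m,d)$ with $m\notin K(a_0)$, $d\ne0$ null, and $m\pm d\in L(a_0)$. Take $k_s$ from Lemma \ref{cut} with $|s|<1$, and a plane $\Pi$ containing $k_s-m-sd$. Note that $\langle d,k_s-m\rangle\ne0$. By Lemmas \ref{extend} and \ref{select} there is a selection with $k_s,m+sd\in\Gamma_1(a_0)$. Let $k_\pm\in\Gamma_1(a_0)\cap(m\pm d+\Pi)$. Comparing $k_\pm$ with these two points by \eqref{slice}, we get
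\[
Q(k_+-k_-)\ge2|\langle d,k_s-m\rangle|>0.
\]
By compactness there is $\eta>0$ such that $Q(k_+-k_-)\ge\eta$ whenever $\dist(a,a_0)<\eta$, $|m_\pm-(m\pm d)|<2\eta$ and $k_\pm\in\Gamma_1(a)\cap(m_\pm+\Pi)$.

If such $m_\pm$ belong to $[\Gamma_1,\Gamma]_{\Pi,\theta}(a)$ for some selection $\Gamma$, then $Q(m_+-m_-)\ge\theta\eta$ by \eqref{affine}. In view of \eqref{dilute}, there is therefore a dense open set of selections $\Gamma'$ such that
\[
Q(m_+-m_-)>0\quad\text{if }\dist(a,a_0)<\eta,\ m_\pm\in\Gamma'(a),\ |m_\pm-(m\pm d)|<\eta.
\]
The conditions involving $\eta$ define a neighborhood of the triple, and countably many of these neighborhoods cover all triples. By Baire's theorem, a dense set of selections has all the corresponding properties. These selections are strict. Otherwise some $\Gamma'(a)$ would, by maximality, contain a segment with null direction and an endpoint outside $K(a)$. It would then contain a shorter one with midpoint outside $K(a)$, which has been excluded.
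\end{proof}

\subsection{Composites}
Consider a finite binary tree whose inner nodes are labelled by pairs $(\Pi,\theta)$. Give the two subtrees at such a node the relative weights $\theta$ and $1-\theta$, and let $\lambda_i$ be the resulting weights of the leaves. A tuple $(m_i)$ in $V$, indexed by the leaves, is \emph{compatible} if at each inner node the weighted means over the two subtrees differ by an element of $\Pi$. Compatible tuples form a linear space, on which
\begin{equation}\label{tree}
\sum_i\lambda_iQ(m_i)=Q\Big(\sum_i\lambda_im_i\Big).
\end{equation}
A \emph{composite} $\sC$ is such a tree with a selection $\Gamma_i$ at each leaf. Let $\Gamma_\sC(a)$ be the set of means of compatible tuples with $m_i\in\Gamma_i(a)$. By induction, $\Gamma_\sC$ is a selection. Put $\Phi(m)=\sqrt{1+|m|^2}$ and
\[
\Phi(k|m)=\Phi(k)-\Phi(m)-D\Phi(m)(k-m),\qquad\gamma_\sC(a,m)=\sum_i\lambda_i\min_{k\in\Gamma_i(a)}\Phi(k|m).
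\]
The continuous function $\gamma_\sC\ge0$ measures the oscillation that the composite forces around $m$. In the next two lemmas, $\cK$ is a compact subset of $\{(a,r)\in\cA\times V:r\notin K(a)\}$.

\begin{lem}\label{gain}
There is $\eta=\eta(\cK)>0$ with the following property. Let $(a,r)\in\cK$, $r\in L(a)$ and $\rho>0$. Then there are a composite and a compatible tuple $(r_i)$ with mean $r$ such that
\[
\dist(r_i,\Gamma_i(a))<\rho\ \text{ for all }i,\qquad\sum_i\lambda_i|r_i|\le\frac1\eta,\qquad\sum_{\dist(r,\Gamma_i(a))>\eta}\lambda_i>\eta.
\]
\end{lem}
\begin{proof}
Consider the points that, for every $\rho\in(0,1)$, are means of compatible tuples $(r_i)$ with $|r_i-k_i|<\rho$ for some $k_i\in K(a)$. They form a lamination convex set, which is closed because tuples can be translated. Hence $r$ is such a point. For $\nu=\sum\lambda_i\delta_{k_i}$, \eqref{tree} gives $|\int Q\d\nu-Q(r)|\le\rho\int(1+|k|)\d\nu$. With \eqref{struct} this yields $\int E\d\nu\le C(\cK)$, which bounds $\sum\lambda_i|r_i|$.

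Suppose the assertion fails with $\eta=1/n$ for $(a_n,r^n)\to(a,r)$ and $\rho_n$. We may assume that $\rho_n\to0$ and that the associated measures converge to a probability measure $\nu$ on $K(a)$. It has barycenter $r$, and $\int Q(k-r)\d\nu\le0$. We claim that some $k\in\supp\nu$ satisfies
\[
\text{(a) } Q(k-r)<0\qquad\text{or}\qquad\text{(b) } Q(r-k')<0<Q(k-k')\text{ for some }k'\in L(a).
\]
If not, then $Q(\cdot-r)=0$ on $\supp\nu$. Fix $k^0\in\supp\nu$ and apply Lemma \ref{cut} to $r$ and $d=k^0-r\ne0$. On $\supp\nu$, the function $Q(\cdot-k_s)/Q(r-k_s)$ is nonnegative and agrees with an affine function. Its $\nu$-integral is $1$, whereas its value at $k^0$ is $1-1/s$. For small $s$ this contradicts the equivalence of norms on the finite-dimensional space of affine functions restricted to $\supp\nu$.

For large $n$, the leaves whose $k_i$ lie in a small fixed ball about $k$ have total weight bounded below. Give every leaf a selection with $k_i\in\Gamma_i(a_n)$. In case (b), take $k_n'\in L(a_n)$ converging to $k'$, and require also $k_n'\in\Gamma_i(a_n)$ for the leaves near $k$. This is possible by Lemmas \ref{extend} and \ref{select}. By monotonicity, the sets $\Gamma_i(a_n)$ of the leaves near $k$ then miss a fixed ball about $r$, a contradiction.
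\end{proof}

It is essential below that the constant $\gamma$ in the next lemma does not depend on $\Gamma$.

\begin{lem}\label{pin}
There is $\gamma=\gamma(\cK)\in(0,1]$ such that, for every strict selection $\Gamma$ and $\eps>0$, all sufficiently small $\delta>0$ have the following property. For every $\rho>0$ there are $\rho'>0$ and a finite-valued Borel map $(a,r)\mapsto\sC$ on $\{(a,r)\in\cK:r\in\Gamma(a)\}$ such that, if $\dist(a',a)<\rho'$ and $m\in\Gamma_\sC(a')$, then
\begin{enumerate}[(i)]
\item $Q(m-r)>-\rho$;
\item $Q(m-r)\le\delta$ implies $|m-r|<\eps$ and $\gamma_\sC(a',m)>\gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
The compact set $\{m\in\Gamma_\sC(a'):Q(m-r)\le\delta\}$ is upper semicontinuous in $(a',r)$, and the required inequalities are strict. By a finite covering, it thus suffices to treat one pair $(a,r)$ with $a'=a$, provided the bound on $\delta$ does not depend on the pair.

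Take $\sC_0$ and $(r_i)$ from Lemma \ref{gain}, with tolerance $\rho_0\le1$. Let $e_0=0$ and let $e_1,\dots,e_N$ be the coordinate vectors. For $l=0,\dots,N$, form $\sC_{l+1}$ by joining $\sC_l$ to a new leaf carrying $\Gamma$, at a node labelled $(\Pi_{e_l},\frac12)$. Set $\sC=\sC_{N+1}$, and put $r_i=r$ on the new leaves.

Let $m$ be the mean of a compatible tuple $m_i\in\Gamma_i(a)$, with $Q(m-r)\le\delta\le1$. By \eqref{lower}, \eqref{struct} and \eqref{tree}, $\sum\lambda_i|m_i|\le C(\cK)$. Using the monotonicity of $\Gamma_i(a)$ on the old leaves, we obtain
\[
Q(m-r)=\sum_i\lambda_iQ(m_i-r_i)\ge\sum_{\text{new }i}\lambda_iQ(m_i-r)-C\rho_0.
\]
Choose $C\rho_0<\min\{\rho,\delta\}$. This gives (i), and also $Q(m_i-r)\le2^{N+2}\delta$ on the new leaves. By strictness and compactness, $|m_i-r|\le\omega(\delta)$ there, where $\omega(0+)=0$ and $\omega$ depends only on $\Gamma$ and $\cK$.

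By compatibility, the mean $\bar m$ over $\sC_0$ now satisfies $\dist(\bar m-r,\Pi_{e_l})\le C\omega(\delta)$ for all $l$. These planes have trivial intersection, so $|m-r|\le C\omega(\delta)<\min\{\eps,\eta/2\}$ for small $\delta$. Hence leaves of total weight at least $2^{-N-1}\eta$ satisfy $\dist(m,\Gamma_i(a))>\eta/2$. The strict convexity of $\Phi$ gives (ii).
\end{proof}

\subsection{Trajectories and their compactness}
We use two results of \cite{Ve}. The first is the existence theorem: Theorem \ref{main} holds if in addition \eqref{mon} holds, $f=f(x,t)$ and $g$ is bounded. The second is \cite[Lemmas 3.11--3.14]{Ve}. Suppose that $u\in g+X$, $\sigma_i\in L^{p_i'}(\Omega_T)$ and $\partial_tb(u)-\nabla\cdot\sigma=f\in L^{\frac{\alpha+1}\alpha}(\Omega_T)$. Then $u\in C([0,T];L^{\alpha+1}(\Omega))$ and
\begin{equation}\label{identity}
\Big[\int_\Omega\mathfrak b[u,\bar g]\Big]_s^{s'}+\int_s^{s'}\!\!\int_\Omega\sigma\cdot\nabla(u-\bar g)=\int_s^{s'}\!\!\int_\Omega f\,(u-\bar g)-(b(u)-b(\bar g))\partial_t\bar g.
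\end{equation}
Here $\mathfrak b[u,v]=\frac\alpha{\alpha+1}|u|^{\alpha+1}-b(u)v+\frac1{\alpha+1}|v|^{\alpha+1}\ge0$, and $\bar g=g+\phi$ with $\phi\in X$ independent of time. For $\Omega=\R^N$, the identity follows from the case $\phi=0$ by testing with $\phi$.

We also need the local chain rule (compare \cite{AL,Ot}). If $\zeta$ is Lipschitz, piecewise $C^1$ and of bounded variation on $\R$, and $S(s)=\int_0^s\zeta b'$, then
\begin{equation}\label{chain}
\partial_tS(u)=\nabla\cdot(\zeta(u)\sigma)-\zeta'(u)\,\sigma\cdot\nabla u+\zeta(u)f\quad\text{in }\mathcal D'(\Omega_T).
\end{equation}
To prove it, we may take $\zeta$ nondecreasing, so that
\[
\zeta(s)(b(s')-b(s))\le S(s')-S(s)\le\zeta(s')(b(s')-b(s)).
\]
Integrate the equation over $(t,t+h)$ and test with $\varphi\zeta(u(t))/h$ and $\varphi\zeta(u(t+h))/h$, where $0\le\varphi\in C_o^\infty(\Omega_T)$. Letting $h\to0$ gives the two inequalities in \eqref{chain}.

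A \emph{trajectory} on $[0,s]$ is a pair $U=(u,\sigma)$ as above on that interval, with right-hand side $f(y,u)$ and $u(0)=u_0$, such that $m:=(\nabla u,\sigma)$ satisfies \eqref{struct} a.e. Let $\cU_s$ be the set of these trajectories, and $\cU=\cU_T$; the set $\cU_0$ is a single point. By \eqref{identity} and the inequalities of Young and Gronwall, all trajectories satisfy
\begin{equation}\label{energy}
\sup_t\|u(t)\|_{L^{\alpha+1}}+\iint E(m)\le C.
\end{equation}
We give $\cU_s$ the weak topology of $u$ and $m$ in their Lebesgue spaces, which is metrizable by \eqref{energy}. Convergence in measure refers to the finite measure $\mathrm d\mu=e^{-|x|}\d x\d t$.

\begin{lem}\label{compact}
The space $\cU_s$ is compact. If $U_n\to U$ in $\cU_s$, the following hold.
\begin{enumerate}[(i)]
\item $u_n\to u$ in $L^1(\mu)$, and any Young measure $\nu$ generated by a subsequence of $(m_n)$ satisfies $\int Q\d\nu_y\le Q(m(y))$ a.e.
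\item Let $I\subset(0,s)$ be an interval, and suppose that $\dist(m_n,G(y))\to0$ in measure on $\Omega\times I$, where each $G(y)$ is maximal monotone. Then $m(y)\in G(y)$ a.e.\ there. Moreover, $\varphi E(m_n)/(1+u_n^2)$ is equi-integrable on $\Omega\times I$ for $0\le\varphi\in C_o^\infty(\Omega\times(0,s))$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $(U_n)$ be any weakly convergent sequence of trajectories. For $\zeta(r)=r^2e^{-r^2}$, the function $S$ is bounded, Lipschitz and strictly increasing. By \eqref{chain} and \eqref{energy}, for every ball $B\Subset\Omega$ the sequence $S(u_n)$ is bounded in $L^1(0,s;W^{1,1}(B))$, and its time derivatives are bounded in $L^1(0,s;W^{-1,q}(B))$ for some $q>1$. The Aubin--Lions lemma \cite[Corollary 4]{Si} makes it precompact in $L^1$. With \eqref{energy}, it follows that $u_n$, $b(u_n)$ and $f(y,u_n)$ converge in $L^1(\mu)$. So the equation and the data pass to the limit.

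Taking $\zeta=\arctan$ in \eqref{chain}, we see that
\[
H_n:=\frac{C_0Q(m_n)+c}{1+u_n^2}\ \longrightarrow\ H:=\frac{C_0Q(m)+c}{1+u^2}\quad\text{in }\mathcal D'.
\]
As $H_n\ge0$, lower semicontinuity for Young measures gives $\int Q\d\nu_y\le Q(m)$. By Jensen's inequality, $m$ satisfies \eqref{struct}. This proves compactness and (i).

In (ii), $\nu_y$ is supported in $G(y)$. Thus $Q(m-k)\ge\int Q(\cdot-k)\d\nu_y\ge0$ for all $k\in G(y)$, and $m\in G(y)$ by maximality. The choice $k=m$ gives $\int Q\d\nu_y=Q(m)$. Now $\varphi H_n\to\varphi H$ weakly as measures, and the limit does not charge $\Omega\times\partial I$. So the integrals of $\varphi H_n\ge0$ over $\Omega\times I$ converge to the value given by the Young measure. This implies equi-integrability, and $E(m_n)/(1+u_n^2)\le H_n$.
\end{proof}

A \emph{control} on $I=(s,s')$ is a measurable map $y\mapsto\Gamma_y$ from $\Omega\times I$ to a finite set of selections. If these are strict, we call the control strict; then $\Gamma_y(a(y,u))$ is the graph of a monotone Carath\'eodory field $\tilde A(y,u,\cdot)$. A trajectory \emph{obeys} the control if
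\begin{equation}\label{obey}
m(y)\in\Gamma_y(a(y,u(y)))\quad\text{a.e.\ in }\Omega\times I.
\end{equation}
A \emph{continuation} of $U^0\in\cU_s$ is an element of $\cU_{s'}$ that extends $U^0$ and obeys the control.

\begin{lem}\label{cont}
The elements of $\cU_{s'}$ obeying a given control form a compact set, and every $U^0\in\cU_s$ has a continuation. The same holds if $u$ in \eqref{obey} is replaced by a prescribed measurable function.
\end{lem}
\begin{proof}
Compactness follows from Lemma \ref{compact} and the continuity of selections. For existence, Lemmas \ref{strict} and \ref{compact} let us assume that the control is strict. Starting from $u^0(s)$, apply the existence theorem of \cite{Ve} on successive intervals of length at most $1/n$. Use the strictly monotone field with components $\tilde A_i+\frac1n|\xi_i|^{p_i-2}\xi_i$, the truncation of $g$ at $\pm n$, and the right-hand side $f(x,t,u_n(x,t-\frac1n))$, where the delayed function is zero for $t<s+\frac1n$. These approximations satisfy \eqref{struct} and \eqref{energy} with other constants, independent of $n$. The proof of Lemma \ref{compact} applies to them, and their limit is a continuation.
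\end{proof}

A \emph{composite control} is a finite-valued measurable map $y\mapsto\sC_y$; we obey it by obeying $\Gamma_{\sC_y}$. Put
\[
J_I(U)=\iint_{\Omega\times I}\Phi(m)\d\mu,\qquad\cH_I(U)=\iint_{\Omega\times I}\gamma_{\sC_y}(a(y,u),m)\d\mu,
\]
and omit the index when $I=(0,T)$. The functional $J_I$ is bounded and lower semicontinuous.

\begin{lem}\label{homog}
Given $U^0\in\cU_s$ and a composite control on $I$, there is a sequence of controls with the following property. Any corresponding sequence of continuations $U_j$ of $U^0$ has a subsequence that converges to a continuation $U$ for the composite control, with $\liminf J_I(U_j)\ge J_I(U)+\cH_I(U)$.
\end{lem}
\begin{proof}
We first remove one node. Let $Z$ be a set carrying a composite with root $(\Pi_e,\theta)$ and subtrees $\sC_1,\sC_2$. Let $\chi$ be $1$-periodic, equal to $1-\theta$ on $[0,\theta)$ and to $-\theta$ on $[\theta,1)$. Put $\chi_j=\chi(je\cdot x)$ if $e\ne0$, and $\chi_j=\chi(jt)$ if $e=0$. Use $\sC_1$ on $Z\cap\{\chi_j>0\}$ and $\sC_2$ on the rest of $Z$, and let $U_j\to U$ be continuations.

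For $\tau\perp e$ and a test function $\varphi$, strong convergence of $u_j$ gives
\[
\iint\varphi\chi_j\,\tau\cdot\nabla u_j=-\iint\chi_ju_j\,\tau\cdot\nabla\varphi\to0.
\]
If $e\ne0$, test the equation with $j^{-1}\varphi\,\tilde\chi(je\cdot x)$, where $\tilde\chi$ is a periodic primitive of $\chi$. This gives $\iint\varphi\chi_j\,e\cdot\sigma_j\to0$. Hence $\chi_j\langle m_j,d\rangle\rightharpoonup0$ for all $d\in\Pi_e$.

On $Z$, the Young measure of a subsequence of $(m_j)$ splits according to the sign of $\chi_j$ as $\theta\nu_1+(1-\theta)\nu_2$, where $\nu_i$ is supported in $G_i=\Gamma_{\sC_i}(a(y,u))$. We have just shown that the barycenters satisfy $\langle\bar\nu_1-\bar\nu_2,d\rangle=0$ for $d\in\Pi_e$. So for $k=\theta k_1+(1-\theta)k_2\in[G_1,G_2]_{\Pi_e,\theta}$, Lemma \ref{compact}(i) yields
\[
0\le\theta\int Q(\cdot-k_1)\d\nu_1+(1-\theta)\int Q(\cdot-k_2)\d\nu_2\le Q(m)-\langle m,k\rangle+Q(k)=Q(m-k).
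\]
By maximality, $U$ obeys the original control on $Z$. Outside $Z$ it does so by the argument for Lemma \ref{compact}(ii).

Consequently, an open set containing all the original continuations contains all the new ones when $j$ is large. Remove the finitely many nodes in turn, taking $j$ large each time. We obtain controls whose continuations are arbitrarily close to the set of original ones, and for which the indicator functions of the sets $Z_i^j$ carrying the leaves converge weakly$^*$ to $\lambda_i\mathbf 1_Z$. Finally, $J_I(U_j)-J_I(U)=\iint\Phi(m_j|m)\d\mu+o(1)$, and on $Z_i^j$ the integrand is at least the minimum of $\Phi(\cdot|m)$ over $\Gamma_i(a(y,u_j))$. These minima converge in measure, and the lower bound follows.
\end{proof}

\subsection{A short-time estimate}
The next lemma replaces continuous dependence. Let $U\in\cU$, and divide $(0,T)$ into intervals of length at most $h$. A \emph{guide} for $U$ is a pair $(\hat u,\hat\sigma)$ that agrees, on each of these intervals, with a trajectory having the same value as $u$ at the left endpoint. We write $\hat m=(\nabla\hat u,\hat\sigma)$.

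\begin{lem}\label{guide}
Let $0\le\varphi\in C_o^\infty(\Omega_T)$, $0\le\zeta\in C_o^1(\R\setminus\{0\})$, $S'=\zeta b'$ and $z=S(u)-S(\hat u)$. Then, for $\beta>0$,
\[
\iint E(\hat m)\le C,\qquad\iint\varphi|z|\le C\sqrt h,\qquad\iint_{\{|z|<\beta\}}\varphi\,\zeta(u)S'(\hat u)\,Q(m-\hat m)\le\omega(\beta),
\]
where $\omega(0+)=0$, and $C$ and $\omega$ depend only on $\varphi$, $\zeta$ and the data.
\end{lem}
\begin{proof}
Let $I=(s,s')$ be one of the intervals. Choose $t_*\in I$ at which $\sum_i\int|\partial_i(u-g)|^{p_i}\d x$ is at most its mean over $I$, and such that $\bar g=g+(u-g)(t_*)$ is admissible in \eqref{identity}. Since $\bar g(t_*)=u(t_*)$, that identity on $(s,t_*)$ and \eqref{energy} give
\[
\int_\Omega\mathfrak b[u(s),\bar g(s)]\le C\iint_{\Omega\times I}E(m)+\int_I\vartheta(t)\d t,
\]
with $\vartheta\in L^1(0,T)$ depending only on the data. Now apply \eqref{identity} to $\hat u$ on $I$, with the same $\bar g$. As $\hat u(s)=u(s)$, \eqref{struct} and Young's inequality bound $\iint_{\Omega\times I}E(\hat m)$ by an expression of the same form. Summing over $I$ gives the first estimate.

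By \eqref{chain}, on each interval $z$ starts from zero and satisfies
\[
\partial_tz=\nabla\cdot H+H_0,\qquad H=\zeta(u)\sigma-\zeta(\hat u)\hat\sigma.
\]
The functions $\nabla z$, $H$ and $H_0$ are uniformly bounded in $L^1(0,T;L^1_{\rm loc}(\Omega))$. If $z_\ell$ is the spatial mollification of $z$ at a small scale $\ell$, then $\iint\varphi|z-z_\ell|\le C\ell$, while the equation gives $\iint\varphi|z_\ell|\le Ch/\ell$. The choice $\ell=\sqrt h$ proves the second estimate.

Let $T_\beta$ denote truncation at $\pm\beta$. Test the equation for $z$ with $\varphi T_\beta(z)$ on each interval, which is justified by spatial mollification. The terms at the left endpoints vanish, and those at the right endpoints are nonnegative. Since $z$ is bounded, we get $\iint_{\{|z|<\beta\}}\varphi H\cdot\nabla z\le C\beta$. Now
\[
H=\zeta(u)(\sigma-\hat\sigma)+(\zeta(u)-\zeta(\hat u))\hat\sigma,\qquad\nabla z=S'(\hat u)\nabla(u-\hat u)+(S'(u)-S'(\hat u))\nabla u.
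\]
Both $\zeta$ and $S'$ vanish on every interval where $S$ is constant, so they are uniformly continuous functions of $S$. Hence on $\{|z|<\beta\}$, the product $H\cdot\nabla z$ differs from $\zeta(u)S'(\hat u)Q(m-\hat m)$ by at most $o(1)(E(m)+E(\hat m))$ as $\beta\to0$.
\end{proof}

\section{Existence of solutions}
\noindent\textbf{Proof of Theorem \ref{main}.} We must find $U\in\cU$ with $m\in K(a(y,u))$ a.e. The argument has four steps.

\medskip
\noindent\textbf{Step 1: Feedback rules.}
A \emph{rule} consists of a partition $0=t_0<\dots<t_q=T$ and, for each $i<q$, an arbitrary assignment of a control on $I_i=(t_i,t_{i+1})$ to every element of $\cU_{t_i}$. Applied to the restrictions of any $U\in\cU$, a rule prescribes selections $\Gamma_y$ on all of $\Omega_T$. We call $U$ an \emph{$\eps$-play} of the rule if
\begin{equation}\label{play}
\iint\min\{1,\dist(m,\Gamma_y(a(y,u)))\}\d\mu\le\eps,
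\end{equation}
and a \emph{play} if this holds with $\eps=0$. An open set $W\subset\cU$ is \emph{forceable} if it contains all plays of some rule. By Lemma \ref{cont}, forceable sets are nonempty. Composite rules are defined in the same way, and $\cH(U)$ is computed with the composites prescribed along $U$. A rule is \emph{simple} if it uses only finitely many controls, all of them strict.

\begin{lem}\label{rules}
\begin{enumerate}[(i)]
\item Let $\cW\subset\cU\times\R$ be open and stable under increasing the second coordinate. If $(U,J(U)+\cH(U))\in\cW$ for all plays of a composite rule, then $\{U:(U,J(U))\in\cW\}$ is forceable.
\item Every forceable set $W$ contains a compact set $\cZ$ with the following property. For each open $\cN\supset\cZ$ there are $\eps>0$ and a simple rule all of whose $\eps$-plays lie in $\cN$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Put $\cW_q=\cW$. Let $\cW_i$ consist of the pairs $(U^0,\tau)\in\cU_{t_i}\times\R$ for which there is a control on $I_i$ such that all continuations $U$ of $U^0$ satisfy $(U,\tau+J_{I_i}(U))\in\cW_{i+1}$. By Lemma \ref{cont} and lower semicontinuity, each $\cW_i$ is open and stable under increasing $\tau$.

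We claim that $\big(U|_{[0,t_i]},(J+\cH)_{(0,t_i)}(U)\big)\in\cW_i$ for every play of the composite rule. This holds for $i=q$. Suppose it holds for $i+1$. Every continuation of $U|_{[0,t_i]}$ for the prescribed composite control extends to a play. Therefore any control far enough along the sequence of Lemma \ref{homog} witnesses the claim for $i$. In particular, $\cU_0\times\{0\}\subset\cW_0$. Choosing at each $t_i$ a control as in the definition of $\cW_i$, with $\tau=J_{(0,t_i)}$, gives the required rule.

(ii) For $\cW=W\times\R$, the sets above have the form $W_i\times\R$, and $W_0=\cU_0$. Put $\cZ_0=\cU_0$. A compact set $\cZ_i\subset W_i$ is a finite union of compact sets $\cZ_{i,l}$, on each of which a single control sends all continuations into $W_{i+1}$. Let $\cZ_{i+1}$ be the compact set of these continuations, and put $\cZ=\cZ_q$. Define a rule by assigning to $U^0\in\cU_{t_i}$ the control of a set $\cZ_{i,l}$ nearest to $U^0$.

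Suppose that $\frac1n$-plays $U_n$ converge to $U$. Along a subsequence they use the same indices $l$. If $U|_{[0,t_i]}\in\cZ_i$, then this restriction lies in the chosen $\cZ_{i,l}$, and Lemma \ref{compact} gives $U|_{[0,t_{i+1}]}\in\cZ_{i+1}$. Hence $U\in\cZ$. So for small $\eps$ all $2\eps$-plays lie in $\cN$. Finally, replace the finitely many selections by nearby strict ones. By \eqref{energy}, this can be done so that the integral in \eqref{play} changes by at most $\eps$ on all of $\cU$.
\end{proof}

\noindent\textbf{Step 2: Refinement of a rule.}
Let $F\subset\Omega_T$ be a compact set such that $(y,s)\mapsto a(y,s)$ is continuous on $F\times\R$. By Lusin's theorem, $\mu(\Omega_T\setminus F)$ can be made arbitrarily small. For $R\ge1$ define the compact set
\[
\cK_R=\{(y,s,m)\in F\times\R\times V:\ |s|,|m|\le R,\ \dist(m,K(a(y,s)))\ge1/R\}.
\]

\begin{lem}\label{refine}
There is $\gamma=\gamma(F,R)>0$ with the following property. For every simple rule and $\eps,\kappa_0>0$ there is a composite rule whose plays are $\eps$-plays of the simple rule and satisfy
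\begin{equation}\label{increment}
\cH(U)+\mu\{0<|u|\le\kappa_0\}\ge\gamma\,\mu\{(y,u,m)\in\cK_R\}-\eps.
\end{equation}
\end{lem}
\begin{proof}
It suffices to reach the conclusions with a fixed multiple of $\eps$ in place of $\eps$. Apply Lemma \ref{pin} to $\cK=\{(a(y,s),m):(y,s,m)\in\cK_{2R}\}$ and to the finitely many selections $\Gamma$ of the simple rule. This gives $\gamma$ and $\delta$. By strictness, \eqref{lower} and compactness, we can take $\delta$ so small that, for $m\in\Gamma(a(y,u))$ and $r\in\Gamma(a(y,v))$,
\begin{equation}\label{detect}
(y,u,m)\in\cK_R,\quad|u-v|\le\delta,\quad Q(m-r)\le\delta\quad\Longrightarrow\quad(y,v,r)\in\cK_{2R}.
\end{equation}
We shall choose small parameters in this order: $\kappa\le\kappa_0/6$, then $\rho$ and $\beta$, then $h$, and finally $h'$. The choice of $\rho$ fixes $\rho'$ and the composites of Lemma \ref{pin}.

\emph{The composite rule.} Refine the partition of the simple rule into coarse intervals of length at most $h$, and these into fine intervals of length at most $h'$. Along a trajectory $U$, let $\Gamma_y$ and $\tilde A$ be the selections and the field prescribed by the simple rule. Put $v(x,t)=u(x,t-h')$, with $v=0$ for $t<h'$. At the beginning of each coarse interval, start a guide from the current value of $u$. Using Lemma \ref{cont}, continue it over one fine interval after another so that $\hat m\in\Gamma_y(a(y,v))$, fixing one such continuation for each possible history. Define
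\begin{align*}
r^0&=(0,\tilde A(y,v,0)),&P^0&=\{|v|\le\kappa,\ (y,v,r^0)\in\cK_{2R}\},\\
r^1&=\hat m,&P^1&=\{|v|\ge5\kappa,\ (y,v,r^1)\in\cK_{2R}\}.
\end{align*}
The field $r^0$ is needed because Lemma \ref{guide} gives no information near $u=0$. On $P^i$, use the composite that Lemma \ref{pin} assigns to $\Gamma_y$ and $(a(y,v),r^i)$. Elsewhere use $\Gamma_y$. On each fine interval, all these objects are determined by the preceding part of $U$. So this defines a composite rule. The functions $u$ form a compact subset of $L^1(\mu)$, and hence $u-v\to0$ in measure as $h'\to0$, uniformly in $U$.

\emph{The negative parts.} Fix $0\le\varphi\in C_o^\infty(\Omega_T)$ with $\varphi=1$ on $F$. Let $0\le\zeta\in C_o^1(\R)$ vanish on $[-3\kappa,3\kappa]$ and equal $1$ on $\{4\kappa\le|s|\le3R\}$. With $S$ and $z$ as in Lemma \ref{guide}, set
\[
\psi^0=\varphi\mathbf 1_{\{|u|<2\kappa\}},\qquad\psi^1=\varphi\,\zeta(u)S'(\hat u)\mathbf 1_{\{|z|<\beta\}}.
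\]
We claim that, with the other parameters fixed and uniformly over all plays,
\begin{equation}\label{negative}
\iint\psi^i\,(Q(m-r^i)+\rho)_-\to0\quad\text{as }h'\to0,\qquad i=0,1.
\end{equation}
Take any sequence of plays with $h'\to0$. Along a subsequence, the map $y\mapsto\Gamma_y$ is fixed, and $u$ and $v$ converge a.e.\ to a common limit $\bar u$. The fields $m,r^0,r^1$ are bounded in measure. The distance of $r^i$ from $G(y)=\Gamma_y(a(y,\bar u))$ tends to zero in measure, and so does that of $m$ outside $P^0\cup P^1$. By the monotonicity of $G(y)$, the integrand in \eqref{negative} tends to zero in measure outside $P^0\cup P^1$. On $P^i$ it vanishes as soon as $\dist(a(y,u),a(y,v))<\rho'$, by Lemma \ref{pin}(i). On $P^{1-i}$ it vanishes as soon as $|u-v|<\kappa$. Thus it tends to zero in measure everywhere.

By \eqref{lower}, the integrand is at most $C\psi^i(E(r^i)+c)$. We have $E(r^0)\le c$ and $\psi^1\le C\varphi/(1+\hat u^2)$. On each coarse interval, the guide is part of an element of $\cU$: precede it by $U$ and continue it arbitrarily. Lemma \ref{compact}(ii) therefore shows that $\psi^1E(r^1)$ is equi-integrable along a further subsequence. Vitali's theorem proves \eqref{negative}.

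\emph{The positive parts.} Write $o_\kappa(1)$ for a quantity that tends to zero with $\kappa$, uniformly in the play and in the parameters chosen later, and similarly for $\beta$ and $h'$. The chain rule \eqref{chain} with the truncation $T_{2\kappa}$ gives $\iint\psi^0Q(m)\le C\kappa$. Since $\nabla T_{2\kappa}(u)\rightharpoonup0$ uniformly on $\cU$, we also have $\iint\psi^0\tilde A(y,0,0)\cdot\nabla u=o_\kappa(1)$. Recall that $|\tilde A_i(y,s,0)|^{p_i'}\le c(y)$. By dominated convergence, replacing $\tilde A(y,0,0)$ by $\tilde A(y,v,0)$ thus changes the last integral by $o_\kappa(1)+o_{h'}(1)$. Now $Q(m-r^0)=Q(m)-\tilde A(y,v,0)\cdot\nabla u$. These facts, Lemma \ref{guide} and \eqref{negative} give
\begin{align*}
\iint\psi^0\,(Q(m-r^0)+\rho)_+&\le o_\kappa(1)+C\rho+o_{h'}(1),\\
\iint\psi^1\,(Q(m-r^1)+\rho)_+&\le o_\beta(1)+C_\kappa\rho+o_{h'}(1).
\end{align*}
For small $\beta$ we have $\psi^1\ge c_\kappa>0$ on $F\cap\{4\kappa\le|u|\le3R,\ |z|<\beta\}$. Moreover, $|F\cap\{|z|\ge\beta\}|\le C_\kappa\sqrt h/\beta$.

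After fixing $\rho$, take $0<\eta<\min\{\kappa,\delta,1\}$ so small that, for $y\in F$, $|v|\le2R$ and $|u-v|\le\eta$, we have $\dist(a(y,u),a(y,v))<\rho'$, and all points of $\Gamma_y(a(y,v))$ of norm at most $2R$ lie within $\eps$ of $\Gamma_y(a(y,u))$. By Chebyshev's inequality, the parameters can be chosen in the stated order so that, for every play, the following hold on $F$ outside a set of measure at most $\eps$:
\begin{gather*}
|u-v|\le\eta,\qquad Q(m-r^0)\le\delta\ \text{ if }|u|<2\kappa,\\
Q(m-r^1)\le\delta\ \text{ if }4\kappa\le|u|\le3R.
\end{gather*}

\emph{Conclusion.} At a nonexceptional point of $P^0\cup P^1$, Lemma \ref{pin}(ii) gives
\[
\dist(m,\Gamma_y(a(y,u)))\le2\eps,\qquad\gamma_{\sC_y}(a(y,u),m)>\gamma.
\]
Outside $P^0\cup P^1$ the distance is zero. So $U$ is a $C\eps$-play of the simple rule. Next, consider a nonexceptional point where $(y,u,m)\in\cK_R$, and either $u=0$ or $|u|>\kappa_0$. If it were outside $P^0\cup P^1$, then $m\in\Gamma_y(a(y,u))$, and \eqref{detect} would place it in $P^0$ or $P^1$, respectively. This contradiction proves \eqref{increment}, since $\gamma\le1$.
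\end{proof}

\noindent\textbf{Step 3: Forcing a small defect.}
Define
\[
D(U)=\iint\min\{1,\dist(m,K(a(y,u)))\}\d\mu.
\]
Let $D_l(U)$ be the same integral with $m$ replaced by the mollification of its zero extension at scale $1/l$. By Lemma \ref{compact}, each $D_l$ is continuous on $\cU$, and $D_l\to D$ pointwise. The sets $O_n=\bigcup_{l\ge n}\{D_l<1/n\}$ are therefore open, and
\begin{equation}\label{Gdelta}
\{D<1/n\}\subset O_n,\qquad\bigcap_nO_n=\{D=0\}.
\end{equation}
We claim that if $W$ is forceable, then so is $W\cap O_n$.

By \eqref{energy} and \eqref{Gdelta}, we can fix $F$ and $R$ such that $\mu\{(y,u,m)\in\cK_R\}\ge\frac1{2n}$ for all $U\notin O_n$. This fixes $\gamma$ in Lemma \ref{refine}. The functional $J+\mu\{u\ne0\}$ is positive, bounded and lower semicontinuous. Hence the sets
\[
W^\lambda=W\cap\big(O_n\cup\{U:J(U)+\mu\{u\ne0\}>\lambda\}\big)
\]
are open, $W^0=W$, and $W^\lambda=W\cap O_n$ for large $\lambda$. It suffices to show that if $W^\lambda$ is forceable, then so is $W^{\lambda+\gamma/(4n)}$.

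Let $\cZ\subset W^\lambda$ be given by Lemma \ref{rules}(ii). By compactness, for some $\kappa_0>0$ it lies in the open set
\[
\cN=W\cap\big(O_n\cup\{U:J(U)+\mu\{|u|>\kappa_0\}>\lambda\}\big).
\]
Take a simple rule whose $\eps$-plays lie in $\cN$, with $\eps\le\gamma/(4n)$, and refine it by Lemma \ref{refine}. Every play $U$ of the composite rule lies in $\cN$. If $U\notin O_n$, then \eqref{increment} gives
\[
J(U)+\cH(U)+\mu\{u\ne0\}>\lambda+\frac\gamma{4n}.
\]
The claim now follows from Lemma \ref{rules}(i), applied to
\[
\cW=\big\{(U,\tau)\in W\times\R:\ U\in O_n\text{ or }\tau+\mu\{u\ne0\}>\lambda+\tfrac\gamma{4n}\big\}.
\]

\noindent\textbf{Step 4: Passage to an exact solution.}
By Lemma \ref{rules}(ii), every forceable set contains the closure of a forceable set. Starting from $W_0=\cU$ and using Step 3, we find forceable sets with $\overline{W_n}\subset W_{n-1}\cap O_n$. Their closures are nonempty, compact and nested, so they have a common element $U$. By \eqref{Gdelta}, $\sigma=A(x,t,u,\nabla u)$ a.e. Thus $u$ is a solution.\qed

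\section{Proof of the nonuniqueness results}
\noindent\textbf{Proof of Theorem \ref{dich}.}
Suppose that the second alternative fails, and let $U^*$ be a solution. We show that $W\setminus\{U^*\}$ is forceable whenever $W$ is.

If $Q(k-m)<0$ for some $k\in K(a)$, then any element of $\cG(a)$ through $k$ misses $m$. By Lemmas \ref{extend}, \ref{select} and \ref{strict}, some strict selection satisfies $m\notin\Gamma(a)$, and this condition is open in $(a,m)$. By separability, there is therefore a strict selection $\Gamma^*$, with associated field $A^*$, such that $\sigma^*\ne A^*(y,u^*,\nabla u^*)$ on a set of positive measure.

Take a simple rule whose $\eps$-plays lie in $W$, and replace each of its selections $\Gamma$ by $[\Gamma^*,\Gamma]_{\Pi_0,\theta}$. By \eqref{dilute}, all plays of the new rule lie in $W$ when $\theta$ is small. If $U^*$ is one of them, then
\[
\sigma^*=\big(\theta A^*+(1-\theta)\tilde A\big)(y,u^*,\nabla u^*)\quad\text{a.e.},
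\]
where $\tilde A$ is the field prescribed along $U^*$ by the simple rule. This can hold for at most one $\theta$, which proves our assertion.

If there were only countably many solutions, we could exclude the $n$-th one from $W_n$ in Step 4 and obtain a further solution. By \eqref{Gdelta}, the solutions thus form an uncountable $G_\delta$ subset of a compact metric space. Such a set has the cardinality of the continuum.\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{nec}.}
By continuity and countability, there are $\xi,\eta\in\R^N$ and an open interval $I$ such that $(A(x,s,\eta)-A(x,s,\xi))\cdot(\eta-\xi)<0$ for all $s\in I$ and all $x$ in a set of positive measure. Choose $u_0\in C_o^\infty(\Omega)$ with $u_0\in I$ and $\nabla u_0=\xi$ near a density point of this set. Then, on a set of positive measure, $\nabla u_0$ is not a point of monotonicity of $A(x,u_0,\cdot)$.

Suppose that $u$ satisfies the second alternative of Theorem \ref{dich}. Put $u_h(x,t)=u(x,ht)$ and $m_h(x,t)=m(x,ht)$ on $\Omega\times(0,1)$. As $h\to0$ we have $u_h\to u_0$ in $L^{\alpha+1}$, and \eqref{identity} with $\bar g=u_0$ gives $\iint\sigma_h\cdot\nabla(u_h-u_0)\le o(1)$. So $\iint E(m_h)$ is bounded. A subsequence generates a Young measure $\nu$ with barycenter $\bar m=(\nabla u_0,\bar\sigma)$, and
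\[
\iint\Big(\int Q\d\nu_y\Big)\d y\le\iint Q(\bar m)\d y.
\]
Every $k\in\supp\nu_y$ belongs to $K=K(a(x,u_0))$ and satisfies $Q(k-k')\ge0$ for all $k'\in K$. Integrating this inequality with respect to $\nu_y\otimes\nu_y$ gives $\int Q\d\nu_y\ge Q(\bar m)$, so equality holds a.e. Hence $Q(\bar m-k')=\int Q(\cdot-k')\d\nu_y\ge0$ for all $k'\in K$. By \eqref{trick}, $\bar m\in K$. Thus $\nabla u_0$ is a point of monotonicity a.e., a contradiction.\qed

\appendix
\section{Two examples}\label{app}
\noindent\textbf{Proof of Proposition \ref{examples}.} Let $\chi$ denote truncation at $\pm1$.

(i) Let $Z\subset(0,1)$ be closed, nowhere dense and of positive measure. Put
\[
A(\xi)=\xi-\chi(\xi),\qquad f(x,\xi)=\mathbf 1_Z(x)(1-|\xi|)_+.
\]
Suppose that $u$ is a solution, and write $\sigma=A(\partial_xu)$ and $\phi=f(x,\partial_xu)$. Then $u$ is the $L^2$-gradient flow, with bounded forcing $\phi$, of the convex functional $\mathcal E(u)=\frac12\int(|\partial_xu|-1)_+^2\d x$ with domain $H_0^1$. Such a flow, started with finite energy, satisfies $\partial_tu,\partial_x\sigma\in L^2(\Omega_T)$ and the chain rule \cite[Lemme 3.3 and Th\'eor\`eme 3.6]{Br}. Hence
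\[
\frac{\mathrm d}{\mathrm dt}\mathcal E(u)=-\int\partial_x\sigma\,(\partial_x\sigma+\phi)\d x.
\]
We have $\{\phi\ne0\}\subset\{\sigma=0\}$, and $\partial_x\sigma=0$ a.e.\ on the latter set. So $\mathcal E(u)$ is nonincreasing and stays zero. Therefore $\sigma=0$ and $\partial_tu=\phi$. It follows that $u$ vanishes outside $Z$, and hence everywhere, by continuity in $x$. But then $0=\partial_tu=\mathbf 1_Z$, which is absurd.

(ii) This example is modelled on that of Pli\'s \cite{Pl}. Let $e=x/|x|$, let $\tau$ be its rotation by a right angle, and put
\[
A(x,\xi)=\xi-\chi(\xi\cdot\tau)\tau+\big(1-|\chi(\xi\cdot\tau)|\big)e,\qquad f(u)=\min\{1,|u|^{1/2}\}.
\]
Then $A(x,\pm\tau)=0$. Both $A(x,\xi)-\xi$ and $f$ are bounded. By the linear theory \cite[Chapter III]{LSU}, all solutions therefore satisfy a common bound $\|u(t)\|_{C^\beta(\overline\Omega)}\le C$ for some $\beta>0$.

Let $\psi>0$ be the first Dirichlet eigenfunction of $-\Delta$, with eigenvalue $\lambda$, and put $Y(t)=\int\psi u\d x$. Since $\nabla\psi=-|\nabla\psi|e$,
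\[
Y'+\lambda Y=\int\psi f(u)\d x+\int|\nabla\psi|\big(1-|\chi(\nabla u\cdot\tau)|\big)\d x.
\]
The right-hand side is positive whether or not $u(t)$ vanishes identically, so $Y(t)>0$ for $t>0$. Let $M=\|u(t)\|_\infty$. Then $|u|\ge M/2$ on a ball in $\Omega$ of radius $cM^{1/\beta}$, and $\psi\ge c\dist(\cdot,\partial\Omega)$. Thus $\int\psi|u|\ge cM^q$ with $q=1+3/\beta$. As $f(u)\ge cM^{-1/2}|u|$, we obtain $Y'+\lambda Y\ge cY^{1-1/(2q)}$. Integration gives $Y(t)\ge ce^{-\lambda t}t^{2q}$, with $c>0$ independent of the solution.\qed

\end{document}
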